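\documentclass[aps,amsmath,amssymb,onecolumn]{revtex4}

\begin{document}

\title{Number and location of ISCOs and OSCOs around de Sitter black holes in massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the stable circular orbits of static black holes with a positive cosmological constant in dRGT massive gravity. For the neutral four-dimensional solution, the innermost and outermost stable circular orbits (ISCOs and OSCOs) are roots of a quintic, which has been solved numerically for selected parameters. By continuing the effective potential to complex radii, we bound the number of stable annuli for all couplings, masses and charges, in every dimension $D\ge4$. The largest possible number is exactly one for $D=4$ and exactly two for $D=5,6$, with or without charge. For neutral black holes in any dimension it lies between $n=\lfloor (D-1)/2\rfloor$ and $\lfloor(3n-1)/2\rfloor$, and at fixed angular momentum it is exactly $n$. Next, in four dimensions, we show that the ISCO and the OSCO merge on an explicit rational surface in parameter space. This gives a necessary and sufficient condition for stable orbits to exist. Finally, for the neutral solution we obtain a mass-independent bound on the OSCO, as well as a two-sided estimate that fixes the previously tabulated OSCOs to a relative accuracy of $4\times10^{-5}$.
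\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Supernova observations show that the cosmic expansion is accelerating~\cite{SN}. A positive cosmological constant, $\Lambda$, accounts for this within General Relativity, but the same term may also come from a modification of gravity at large distances. One such modification is the massive gravity of de Rham, Gabadadze and Tolley (dRGT)~\cite{dRGT}. Its static black holes~\cite{Ghosh} contain, besides $\Lambda$, a linear term $\gamma r$, which has been used to fit galaxy rotation curves~\cite{Panpanich}. In higher dimensions each new graviton self-interaction adds another power of $r$ to the metric~\cite{Dehghani}.

A positive $\Lambda$ destabilizes distant circular orbits. In the Kottler spacetime the stable ones fill an annulus between an ISCO and an OSCO, and the annulus exists precisely when $\Lambda M^2<4/5625$~\cite{Stuchlik,Ono}. Its astrophysical role is discussed in~\cite{Boonserm}, and a recent algebraic treatment is given in~\cite{Piattella}. The case of a linear term without $\Lambda$ has also been classified~\cite{Ono,Hussain}.

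When both terms are present, the marginal orbits obey a quintic equation. Ono et al.~\cite{Ono} met it in Weyl conformal gravity and left its classification open. In that theory the OSCO has been proposed as a limit on the size of galaxies~\cite{Nandi,Mannheim}. The work closest to ours is that of Rinc\'on, Panotopoulos, Lopes and Cruz~\cite{Rincon}, who solved the quintic of massive gravity numerically for ten masses and three values of $\gamma$. Orbits around charged dRGT black holes were explored in~\cite{Tannukij}. Topological arguments~\cite{Cunha,Ye} give parities and signed counts of circular orbits, but no upper bound on their number.

We have two aims. The first is to bound the number of stable annuli for the whole family of solutions, including charge and extra dimensions. The second is to replace the numerical results of~\cite{Rincon} by statements valid for all parameters, which also settles the quintic case of~\cite{Ono} for positive cosmological constant. We do not revisit the Solar System limits on $\gamma$, for which see~\cite{Iorio,Carloni,Rincon}.

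The plan is the following. Section~\ref{sec2} recalls the solutions, and Section~\ref{sec3} sets up the circular geodesics. In Section~\ref{sec4} we count the stable annuli, while in Section~\ref{sec5} we locate the ISCO and the OSCO in four dimensions. Section~\ref{sec6} contains our conclusions. The signature is $(-,+,\dots,+)$, and $G=c=1$.

\section{Field Equations and Black Hole Solutions in Massive Gravity}\label{sec2}

We follow~\cite{Dehghani} and consider, in $D\ge4$ dimensions, the action
\begin{equation}
S=\frac1{16\pi}\int d^Dx\sqrt{-g}\Big[R-2\Lambda-\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}+m_g^2\sum_{i=1}^{D-2}c_i\,\mathcal U_i\Big].
\end{equation}
Here $\mathcal F_{\mu\nu}$ is the Maxwell field, $m_g$ is the graviton mass, and the $c_i$ are arbitrary real couplings. The potentials $\mathcal U_i$ are $i!$ times the elementary symmetric polynomials of $\sqrt{g^{-1}f}$, and the fiducial metric $f$ is $C^2d\Omega^2_{D-2}$. The field equations read
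\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}+m_g^2X_{\mu\nu}=2\mathcal F_{\mu\rho}\mathcal F_\nu{}^{\rho}-\tfrac12g_{\mu\nu}\mathcal F_{\rho\sigma}\mathcal F^{\rho\sigma},
\end{equation}
where $X_{\mu\nu}$ comes from varying the potentials. They are solved by $ds^2=-A\,dt^2+A^{-1}dr^2+r^2d\Omega_{D-2}^2$, with
\begin{equation}
A(r)=1-\lambda r^2-\frac{\mu}{r^{D-3}}+m_g^2\sum_{i=1}^{D-2}\frac{(D-3)!}{(D-1-i)!}\,\frac{c_iC^i}{r^{i-2}}+\frac{2Q^2}{(D-2)(D-3)\,r^{2D-6}}
\end{equation}
and $\lambda=2\Lambda/[(D-1)(D-2)]$. Throughout we assume $\lambda>0$ and a positive mass parameter $\mu$. For $D=4$ this is the solution of~\cite{Ghosh},
\begin{equation}\label{A4}
A(r)=1+\eta-\frac{2M}{r}+\frac{Q^2}{r^2}+\gamma r-\lambda r^2,\qquad \lambda=\frac\Lambda3 .
\end{equation}
Whether $\Lambda$ is put in by hand or generated by the graviton mass makes no difference below. The case studied in~\cite{Rincon} is $Q=\eta=0$.

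Set $u=1/r$ and $N=D-1$. Then $F=A/r^2$ is a polynomial,
\begin{equation}\label{F}
F(u)=-\lambda+f_1u+\dots+f_{N}u^{N}+f_{2N-2}\,u^{2N-2}.
\end{equation}
The coefficients $f_1,\dots,f_{N-1}$ are arbitrary, $f_N=-\mu$ is negative, and $f_{2N-2}$ is a positive multiple of $Q^2$. By a \emph{static region} $\mathcal S$ we mean an interval between two consecutive positive zeros of $F$ on which $F>0$. The region between the event horizon and the cosmological horizon is of this kind.

\section{Circular Geodesics and Effective Potential}\label{sec3}

A neutral massive test particle moves in a plane, with conserved energy $E$ and angular momentum $L$ per unit mass. With $\ell=L^2>0$, its radial motion obeys
\begin{equation}
\Big(\frac{dr}{d\tau}\Big)^2=E^2-V_\ell,\qquad V_\ell(u)=F(u)\,\big(u^{-2}+\ell\big).
\end{equation}
Primes will denote derivatives with respect to $u$. Circular orbits are the critical points of $V_\ell$ in $\mathcal S$. In terms of $\sigma=uF'/F$, they exist exactly on the set
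\begin{equation}
\mathcal C=\{u\in\mathcal S:\ 0<\sigma<2\},\qquad\text{with}\qquad \ell=\mathcal L(u)\equiv\frac{2F-uF'}{u^3F'}=\frac{2-\sigma}{\sigma u^2}.
\end{equation}
Direct differentiation gives
\begin{equation}\label{W}
V_\ell'=F'\,\big(\ell-\mathcal L\big),\qquad \mathcal L'=-\frac{2W}{u^4F'^2},\qquad W\equiv F\,(3F'+uF'')-2uF'^2 .
\end{equation}
The function $\mathcal L$ is not constant, because $V_\ell$ has a pole at $u=0$.

An orbit is \emph{stable} if it is a strict local minimum of $V_\ell$, that is, if $\mathcal L$ decreases through it. A \emph{stable annulus} is a connected component of the set of stable orbits. For the metric (\ref{A4}) with $Q=\eta=0$, the polynomial $r^5W/\lambda$ is the quintic of~\cite{Rincon}.

Suppose that $\mathcal S$ contains $K\ge1$ stable annuli. Then there are points of $\mathcal C$ such that
\begin{equation}\label{points}
t_0<b_1<t_1<\dots<b_K<t_K,\qquad \mathcal L'(t_k)>0,\qquad \mathcal L'(b_k)<0 .
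\end{equation}
To see this, take one $b_k$ in each annulus, and consider the $K+1$ gaps that the annuli leave in $\mathcal S$. If an end of an annulus belongs to $\mathcal C$, then $\mathcal L$ increases just beyond that end, which provides $t_k$.

An end outside $\mathcal C$ has $\sigma=0$ if it is the lower end in $u$, and $\sigma=2$ if it is the upper end, since $\mathcal L$ decreases on the annulus. Moreover, $\sigma\to+\infty$ at the lower end of $\mathcal S$ and $\sigma\to-\infty$ at its upper end. Hence, in each remaining gap, $\sigma$ runs from a value at least $2$ to a value at most $0$. On some subinterval it passes from $2$ to $0$ while staying between them. There $\mathcal L$ grows from $0$ to $\infty$, which again provides $t_k$.

The inequalities (\ref{points}) are strict. We may therefore assume that the numbers $\ell_k=\mathcal L(t_k)$ are pairwise distinct.

\section{Number of Stable Annuli in Massive Gravity}\label{sec4}

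We now carry out the first part of the analysis. Different annuli may involve different values of $L$, so it is not enough to count the wells of a single potential. Instead we attach to each $t_k$ a curve in the complex $u$-plane, and we count the places where these curves can end.

The use of level curves of harmonic functions to count roots goes back to Gauss. Borcea and Shapiro~\cite{Borcea} applied it to real polynomial pencils and to the Hawaii conjecture, a related counting problem later solved by Tyaglov~\cite{Tyaglov}. None of their results is needed here.

The argument uses only the points (\ref{points}) and the positivity of $F$ on $[t_0,t_K]$. Both survive a small change of $f_1$, so we may assume $f_1\ne0$. We write $\Omega$ for the open quadrant $0<\arg u<\pi/2$, and $d$ for the degree of $F$.

\subsection{Curves of ascent}

The potential $V=V_{\ell_k}$ has a non-degenerate maximum at $t_k$ along the real axis, with $V(t_k)>0$. Therefore a curve leaves $t_k$ vertically into $\Omega$ along which $V$ is real and strictly increasing. At a critical point of $V$ we continue along any branch with the same property. We stop the curve if it reaches the boundary of $\Omega$, and we call it $\Gamma_k$. It is a simple, piecewise analytic arc.

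The curve cannot return to the positive real axis. Otherwise it would enclose, together with a real segment, a bounded domain without poles on whose boundary ${\rm Im}\,V=0$, and $V$ would be constant. Thus $\Gamma_k$ ends on the imaginary axis or at a pole of $V$. Its \emph{target} is one of the following:
\begin{enumerate}
\item[(i)] a point $iy$ with $y>0$. Since $V(iy)=(\ell_k-y^{-2})F(iy)>0$, the number $F(iy)$ is real and non-zero;
\item[(ii)] the point $u=0$;
\item[(iii)] infinity, with a limiting direction $\varphi\in[0,\pi/2]$ such that $f_de^{id\varphi}>0$. Different directions count as different targets.
\end{enumerate}

Two curves $\Gamma_j$ and $\Gamma_k$ cannot meet in $\Omega$. At a common point $V_{\ell_j}-V_{\ell_k}=(\ell_j-\ell_k)F$ would be real and $V_{\ell_j}$ positive. Then $u^{-2}$ would be real, which never happens in $\Omega$.

\subsection{Different curves have different targets}

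Assume that $\Gamma_j$ and $\Gamma_k$, with $j<k$, have the same target. Together with $[t_j,t_k]$ they bound a Jordan domain $\Delta\subset\Omega$ on the Riemann sphere. Define
\begin{equation}
\psi_\ell(u)=-{\rm Arg}\,(u^{-2}+\ell).
\end{equation}
In $\Omega$ this function is harmonic, takes values in $(0,\pi)$, and strictly decreases with $\ell$. It vanishes on the positive real axis.

First we show that $F$ has no zero in $\Delta$. Continue $\arg F$ from the value $0$ on $[t_j,t_k]$. It equals $\psi_{\ell_j}$ along $\Gamma_j$ and $\psi_{\ell_k}$ along $\Gamma_k$.

At a finite target $F$ is real and non-zero. Both arguments then tend to $0$ if $F>0$ there, and both tend to $\pi$ if $F<0$. At infinity both tend to $0$. In that case the curves have the same limiting direction, so the change of $\arg F$ along a large circular arc joining them also tends to zero. In all cases the total change of $\arg F$ around $\Delta$ vanishes, and the argument principle proves the claim.

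Consequently, for every $\ell>0$,
\begin{equation}
H_\ell=\arg F-\psi_\ell={\rm Im}\log V_\ell
\end{equation}
is a bounded harmonic function in $\Delta$. It is continuous up to the boundary, except possibly at the target, so the maximum principle applies to it. It vanishes on $[t_j,t_k]$. It has the sign of $\ell-\ell_j$ on $\Gamma_j$, and the sign of $\ell-\ell_k$ on $\Gamma_k$. Near the real axis,
\begin{equation}\label{normal}
H_\ell(x+iy)=y\,\frac{V_\ell'(x)}{V_\ell(x)}+O(y^3).
\end{equation}

Suppose that $\ell_j>\ell_k$. Then $H_{\ell_j}\ge0$ on the boundary, and hence in $\Delta$. By (\ref{normal}), $V_{\ell_j}'\ge0$ on $(t_j,t_k)$. This is impossible, because $t_j$ is a strict maximum of $V_{\ell_j}$.

Suppose instead that $\ell_j<\ell_k$, and take $\ell=\mathcal L(b_k)$. Since $b_k$ is a strict minimum of $V_\ell$, there are points $t_j<x_-<x_+<t_k$ with $V_\ell'(x_-)<0<V_\ell'(x_+)$. By (\ref{normal}), $H_\ell$ is negative just above $x_-$ and positive just above $x_+$. It must then take both signs on the boundary. This forces $\ell_j<\ell<\ell_k$, so that $H_\ell>0$ on $\Gamma_j$ and $H_\ell<0$ on $\Gamma_k$.

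By the maximum principle, the component of $\{H_\ell<0\}$ above $x_-$ reaches a boundary point where $H_\ell<0$, that is, a point of $\Gamma_k$. Likewise, the component of $\{H_\ell>0\}$ above $x_+$ reaches $\Gamma_j$. We obtain two disjoint arcs in $\Delta$, one from $x_-$ to $\Gamma_k$ and one from $x_+$ to $\Gamma_j$. Their endpoints alternate around the boundary, so the arcs must cross. This is a contradiction.

We conclude that $K+1$ is at most the number of available targets.

\subsection{Counting the targets}

The targets of type (i) are positive zeros of
\begin{equation}
I(y)={\rm Im}\,F(iy)=f_1y-f_3y^3+f_5y^5-\dots,
\end{equation}
to which the charge does not contribute.

To restrict the other targets we use two identities,
\begin{equation}
{\rm Im}\,V_\ell(iy)=(\ell-y^{-2})I(y),\qquad \frac{\partial\arg V_\ell}{\partial\arg u}={\rm Re}\,\frac{uV_\ell'}{V_\ell}.
\end{equation}
The last expression tends to $-2$ as $u\to0$, and to $d$ as $u\to\infty$.

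A curve ending at $u=0$ has $\arg u\to\pi/2$, because $V_\ell\simeq-\lambda/u^2$. On a small circle, $\arg V_\ell$ decreases slightly from zero as we move from the curve to the imaginary axis. Hence $I(y)>0$ for small $y$, and the origin can be a target only if $f_1>0$. The same reasoning on a large circle shows that $\varphi=0$ is never a target, and that $\varphi=\pi/2$ is one only if $I(y)>0$ for large $y$.

Let $n=\lfloor N/2\rfloor$. We claim that there are at most $n$ targets of types (i) and (ii) together. If $N$ is even, $I$ has at most $n$ terms, and hence at most $n-1$ positive zeros by Descartes' rule. If $N$ is odd, it has at most $n$ positive zeros. That number is reached only if $f_1,f_3,\dots,f_N$ all have the same sign. In that case $f_1<0$, and the origin is not a target.

It remains to count the directions.
\begin{itemize}
\item For $Q=0$ they are $\varphi=(2k+1)\pi/N\le\pi/2$, and there are $\lfloor(n+1)/2\rfloor$ of them.
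\item For $Q\ne0$ they are $\varphi=k\pi/(N-1)\le\pi/2$ with $k\ge1$, and there are $\lfloor(N-1)/2\rfloor$ of them.
\item For $Q\neq0$ and $D=6$, the direction $\pi/2$ drops out, since $I\simeq-\mu y^5<0$ for large $y$.
\end{itemize}
Adding the targets, we find
\begin{equation}\label{upper}
K\le\Big\lfloor\frac{3n-1}{2}\Big\rfloor\quad(Q=0),\qquad K\le D-3\quad(Q\ne0),\qquad K\le2\quad(D=6).
\end{equation}

\subsection{Black holes with $n$ annuli}

Choose $2n+2$ distinct points $u_k\in[1,3/2]$, and set
\begin{equation}
P(u)=-(u+1)^{N-2n}\prod_{k=1}^{2n+2}(u-u_k).
\end{equation}
This polynomial has degree $N+2$, and $P(0)<0$. As $y$ goes from $0$ to $\infty$, the argument of $P(iy)$ has a net decrease of at least $(n+\frac12)\pi>\pi$. Hence $P(iy_0)>0$ for some $y_0>0$. Put
\begin{equation}
\ell=y_0^{-2},\qquad E^2=\frac{P(iy_0)}{y_0^2},\qquad F(u)=\frac{E^2u^2+P(u)}{1+\ell u^2}.
\end{equation}
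The numerator vanishes at $\pm iy_0$. Thus $F$ is a real polynomial of degree $N$ with negative constant and leading coefficients, so it is of the form (\ref{F}) with $Q=0$.

We have $E^2\ge(1+y_0^2)^{n+1}/y_0^2>1$, while $|P|\le5/32$ on $[1,3/2]$. This interval therefore lies in a static region. There $V_\ell=E^2+P/u^2$ has $n$ minima separated by maxima, so $K\ge n$. These extrema persist when a small charge is added.

For $Q=0$ no potential has more than $n$ wells in a static region. Indeed, $u^3V_\ell'$ is a polynomial of degree $N+2$ whose $u^2$ coefficient vanishes. It has at most $N+1$ positive zeros, whereas $k$ wells require $2k+1$ critical points.

A simple example with two wells in five dimensions is
\begin{equation}
A(r)=-\frac1{r^2}+\frac{12}r-57+132\,r-36\,r^2,\qquad V_{\ell=1}=100-\frac{(u-1)^2(u-2)^2(u-3)^2}{u^2}.
\end{equation}
It has stable orbits with $L=1$ in both $1/3<r<1/2$ and $1/2<r<1$, and an unstable one at $r=1/2$.

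We have thus reached our first main result, which is summarized in Table~\ref{tab1}. \emph{For $\Lambda>0$ and positive mass, the number of stable annuli in a static region obeys (\ref{upper}) for all couplings, and at least $n=\lfloor(D-1)/2\rfloor$ annuli occur for suitable couplings. In particular, the largest possible number is exactly one for $D=4$ and exactly two for $D=5,6$, with or without charge. For $Q=0$ and any $D$, the largest number of stable circular orbits with the same angular momentum is exactly $n$.}

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
$D$ & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11\\
\hline\hline
Annuli constructed & 1 & 2 & 2 & 3 & 3 & 4 & 4 & 5\\
\hline
Upper bound, $Q=0$ & 1 & 2 & 2 & 4 & 4 & 5 & 5 & 7\\
\hline
Upper bound, $Q\ne0$ & 1 & 2 & 2 & 4 & 5 & 6 & 7 & 8\\
\hline
\end{tabular}
\caption{Lower and upper bounds on the largest number of stable annuli. They coincide for $D\le6$.}\label{tab1}
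\end{table}

\section{ISCOs/OSCOs in Four-Dimensional Massive Gravity}\label{sec5}

For the rest of the paper $D=4$, so that
\begin{equation}
F=-\lambda+\gamma u+(1+\eta)u^2-2Mu^3+Q^2u^4 .
\end{equation}

\subsection{Structure of the circular orbits}

For a constant $c>0$, the polynomial $u^2(V_\ell-c)$ is negative at both ends of $\mathcal S$. It thus has an even number of zeros in $\mathcal S$, counted with multiplicity. For $Q=0$ its degree is five. For $Q\ne0$ its degree is six, and it has a zero beyond $\mathcal S$. In either case $V_\ell-c$ has at most four zeros in $\mathcal S$.

By the same argument, $F-c$ and $A-c$ have at most two. Hence $F$ and $A$ each have a single critical point in $\mathcal S$, which is a non-degenerate maximum. These are the photon sphere $u_{\rm ph}$ and the static radius $u_{\rm st}$, and $\mathcal C=(u_{\rm st},u_{\rm ph})$.

Across this interval $\mathcal L=-A'/F'$ goes from $0$ to $\infty$. Both ends of a stable annulus therefore lie inside $\mathcal C$. We also have $W(u_{\rm st})<0$, because the maximum of $A$ is non-degenerate.

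By (\ref{W}), a zero of $W$ of order $k$ in $\mathcal C$ is a zero of order $k+2$ of $V_\ell-c$, for the corresponding $\ell$ and $c$. Hence $k\le2$. If $k=2$, then $V_\ell-c$ has no other zero in $\mathcal S$. The orbit is then a maximum, and $W<0$ on both sides of it.

It follows that the stable orbits are exactly the points of $\mathcal C$ where $W>0$. By Section~\ref{sec4}, if there are any, they form a single annulus $r_{\rm ISCO}<r<r_{\rm OSCO}$. Its two edges are simple zeros of $W$.

At a zero of $W$, the derivative with respect to the coefficient $f_j$ of $u^j$ in $F$ is
\begin{equation}
\frac{\partial W}{\partial f_j}=u^{j-1}F\,\big[2\sigma^2-4j\sigma+j(j+2)\big].
\end{equation}
This is positive for $j=0,1,2$ and $0<\sigma<2$. Thus the ISCO moves strictly inwards, and the OSCO strictly outwards, when $\gamma$ or $\eta$ increases or when $\Lambda$ decreases.

\subsection{The existence threshold}

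Fix $M$, $Q$, $\gamma$ and $\eta$. The function $F_0=F+\lambda$ does not depend on $\lambda$, and it has at most one local maximum for $u>0$, at $u_{\rm ph}$. The black hole exists and is non-extremal when $\lambda$ lies in the open interval between
\begin{equation}
\lambda_-=\max\Big\{0,\ \inf_{u>u_{\rm ph}}F_0\Big\}\qquad\text{and}\qquad\lambda_+=F_0(u_{\rm ph}).
\end{equation}
We work in this interval.

Lowering $\lambda$ increases $F$ and leaves $F'$ unchanged. At a point of $\mathcal C$ with $W\ge0$ we have $3F'+uF''>0$. Such a point is therefore a stable orbit for every smaller $\lambda$.

Suppose that stable orbits exist for some $\lambda$, and let $\lambda_c$ be the supremum of such values. As $\lambda$ increases to $\lambda_c$, the closed annuli are nested, and so they have a common point $u_*$. At $(u_*,\lambda_c)$ we have $F'>0$, $2F\ge uF'$ and $W\ge0$. In particular $F>0$, so $\lambda_c<\lambda_+$. Since $W(u_{\rm st})<0$, the point $u_*$ lies inside $\mathcal C$. No point of $\mathcal C$ has $W>0$ at $\lambda_c$, as it would remain stable for slightly larger $\lambda$. Hence $u_*$ is a double zero of $W$.

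Conversely, suppose that $W$ has a double zero in $\mathcal C$ for some $\lambda$. If $W\ge0$ at a second point of $\mathcal C$, the two points are separated by a point with $W<0$. A slight decrease of $\lambda$ would then produce two annuli, which is impossible. So there are no stable orbits at this $\lambda$, although there are at every smaller one. That is, $\lambda=\lambda_c$.

It remains to solve $W=W'=0$. Eliminating $F$ between the two equations gives
\begin{equation}\label{double}
3F'^2-3u^2F''^2+2u^2F'F'''=0 .
\end{equation}
We introduce the dimensionless quantities
\begin{equation}
\xi=\frac{\gamma r^2}{M},\qquad s=\frac{(1+\eta)r}{M},\qquad q=\frac{Q^2}{Mr},\qquad h=\frac{\lambda r^3}{M},
\end{equation}
together with $p=\xi+2s-6+4q$ and $\beta=\xi+6-8q$. Then
\begin{equation}
(F',\ uF'',\ u^2F''')=\frac{M}{r^2}\,(p,\ p-\beta,\ 24q-12),\qquad 2F-uF'=\frac{M}{r^3}\,(\xi+2-2q-2h).
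\end{equation}
Equation (\ref{double}) and the equation $W=0$ become, respectively,
\begin{equation}
2p\,(\xi+2)=\beta^2,\qquad (\xi+2-2q-2h)(4p-\beta)=p\beta .
\end{equation}

At such a point, the condition $u\in\mathcal C$ amounts to $p>0$ and $4p>\beta>0$. These inequalities are equivalent to $\xi>-2$ and $\xi+10>16q$. Solving for $s$ and $h$, we obtain
\begin{equation}\label{surface}
s=3-\frac\xi2-2q+\frac{(\xi+6-8q)^2}{4(\xi+2)},\qquad
h=1+\frac\xi2-q-\frac{(\xi+6-8q)^2}{4(\xi+10-16q)},\qquad \xi>\max\{-2,\ 16q-10\}.
\end{equation}

This is our second main result. \emph{For given $M>0$, $Q$, $\gamma$ and $\eta$, there is at most one value $\Lambda_c>0$ for which (\ref{surface}) holds at a radius in the static region of a non-extremal black hole. Such a black hole has stable circular orbits if and only if $\Lambda_c$ exists and $\Lambda<\Lambda_c$. In that case it has exactly one ISCO and one OSCO, which merge at that radius as $\Lambda\to\Lambda_c$.}

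For $Q=\eta=0$ the criterion is fully explicit. The cubic $F$ has only one positive interval of positivity, and the conditions $s>0$ and $h>0$ restrict $\xi$ to $4\sqrt2-6<\xi<10+4\sqrt{10}$. With $Z=60+20\xi-\xi^2$, Eq.~(\ref{surface}) gives
\begin{equation}\label{curve}
\gamma M=\frac{16\,\xi(\xi+2)^2}{Z^2},\qquad
\Lambda_cM^2=\frac{48\,(\xi+2)^3(\xi^2+12\xi+4)}{(\xi+10)\,Z^3},\qquad
\frac{r}{M}=\frac{Z}{4(\xi+2)} .
\end{equation}
On this range
\begin{equation}
\frac{d(\gamma M)}{d\xi}=\frac{16(\xi+2)(\xi+6)(\xi^2+20\xi+20)}{Z^3}>0,
\end{equation}
and $\gamma M$ runs from $-(3-2\sqrt2)/32$ to $+\infty$. Hence stable orbits exist if and only if
\begin{equation}
\gamma M>-\frac{3-2\sqrt2}{32}\qquad\text{and}\qquad\Lambda<\Lambda_c(\gamma,M).
\end{equation}
For $1+\eta>0$, one replaces $\gamma M$ by $\gamma M/(1+\eta)^2$, $\Lambda M^2$ by $\Lambda M^2/(1+\eta)^3$, and $r/M$ by $(1+\eta)r/M$.

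Two known limits provide a check. At $\xi=0$ we recover the Kottler values $\Lambda_cM^2=4/5625$ and $r=15M/2$~\cite{Stuchlik}. The Weyl gravity metric of~\cite{Ono} has $(1+\eta)^2=1-6M\gamma$. For it, the endpoint $\Lambda_c\to0$ gives $2M\gamma=(45-32\sqrt2)/23$, as found there.

\subsection{Location of the OSCO and the ISCO}

We keep $Q=\eta=0$. In terms of $r$,
\begin{equation}\label{Wr}
r^3W=A\,B-2(rA_r)^2,\qquad B\equiv r^2A_{rr}+3rA_r=\frac{2M}r+3\gamma r-8\lambda r^2 ,
\end{equation}
and circular orbits correspond to $0<rA_r<2A$.

We first derive a bound that does not involve the mass. Put $w=rA_r/(2A)$, which lies in $(0,1)$. The metric satisfies
\begin{equation}
r^2A_{rr}=2A-2(1+\gamma r),\qquad (1+2w)A=1+2\gamma r-\Lambda r^2 .
\end{equation}
The condition $W\ge0$ therefore reads $(1+3w-4w^2)A\ge1+\gamma r$. With $w_0=(\sqrt6-2)/4$ we have the identity
\begin{equation}
1+3w-4w^2=\big(\tfrac72-\sqrt6\big)(1+2w)-4(w-w_0)^2 .
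\end{equation}
Combining these relations, every stable or marginal orbit obeys
\begin{equation}\label{universal}
\Lambda r^2\le c_0+(1+c_0)\,\gamma r,\qquad c_0=\frac{11-4\sqrt6}{25},
\end{equation}
whatever the mass. Equality holds for a marginal orbit with $w=w_0$. That orbit corresponds to $M=r\,[\,8-2\sqrt6-(2\sqrt6-3)\gamma r\,]/30$. The bound is thus attained whenever the limiting radius satisfies $\gamma r<\sqrt{8/3}$.

For astrophysical masses a much tighter estimate is available. Let $r_0$ be the unique positive root of
\begin{equation}\label{cubic}
8\lambda r_0^3-3\gamma r_0^2-2M=0 .
\end{equation}
This is the familiar weak-field stability limit $B=0$~\cite{Mannheim}. We now show that, if $\varepsilon\equiv2M/r_0+\lambda r_0^2\le1/10$, then the OSCO exists and
\begin{equation}\label{enclosure}
(1-\varepsilon)\,r_0<r_{\rm OSCO}<r_0 .
\end{equation}

The upper bound follows from (\ref{Wr}), since $B\le0$ for $r\ge r_0$. For the lower bound, put $X=2M/r_0$ and $Y=\lambda r_0^2$, so that $\varepsilon=X+Y$ and $3\gamma r_0=8Y-X$. At $r=\rho r_0$, with $\rho=1-\varepsilon\ge0.9$, we find
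\begin{align}
B&=(1-\rho)\big[(1+\rho^{-1})X+8\rho Y\big]\ge2\varepsilon^2,\\
rA_r&=\big(\rho^{-1}-\tfrac13\rho\big)X+\big(\tfrac83\rho-2\rho^2\big)Y\in(0,\ 0.82\,\varepsilon),\\
A&=1-\big(\rho^{-1}+\tfrac13\rho\big)X+\big(\tfrac83\rho-\rho^2\big)Y>0.85 .
\end{align}
This radius thus carries a circular orbit with $r^3W>(1.7-1.35)\,\varepsilon^2>0$. The orbit is stable, which proves (\ref{enclosure}).

For every OSCO tabulated in~\cite{Rincon} one has $\varepsilon<4\times10^{-5}$. All of them are therefore given, to that relative accuracy, by the root of the cubic (\ref{cubic}). For $\gamma\ne0$, write $r_0=\zeta\,r_\gamma$, where
\begin{equation}
r_\gamma=\frac{3|\gamma|}{8\lambda},\qquad M_*=\frac{27|\gamma|^3}{128\lambda^2},\qquad \zeta^3-{\rm sgn}(\gamma)\,\zeta^2=\frac{M}{M_*}.
\end{equation}
There are three regimes:
\begin{itemize}
\item for $M\ll M_*$ and $\gamma>0$, $r_0\simeq r_\gamma$, which does not depend on the mass;
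\item for $M\ll M_*$ and $\gamma<0$, $r_0\simeq(2M/3|\gamma|)^{1/2}$;
\item for $M\gg M_*$, $r_0$ approaches the Kottler value $(M/4\lambda)^{1/3}$, for either sign of $\gamma$.
\end{itemize}

The scales for the three values of $\gamma$ used in~\cite{Rincon} are listed in Table~\ref{tab2}. They explain the mass-independent OSCOs observed there, and they show where this behaviour ends. For instance, a galaxy cluster with $M=47.9$~pc lies above $M_*$ for $\gamma_2$ and $\gamma_3$, so that its OSCO is controlled mainly by $\Lambda$. Note also that the mass-independent radius $r_\gamma$ depends on $\Lambda$ as strongly as on $\gamma$.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
 & $\gamma$ (pc$^{-1}$) & $r_\gamma$ (pc) & $M_*$ (pc)\\
\hline\hline
$\gamma_1$ & $3.09\times10^{-12}$ & $2.90\times10^{7}$ & $3.9\times10^{3}$\\
\hline
$\gamma_2$ & $2.58\times10^{-13}$ & $2.42\times10^{6}$ & $2.3$\\
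\hline
$\gamma_3$ & $-5.16\times10^{-14}$ & $4.84\times10^{5}$ & $1.8\times10^{-2}$\\
\hline
\end{tabular}
\caption{The length $r_\gamma$ and the crossover mass $M_*$ for $\lambda^{-1/2}=5$~Gpc.}\label{tab2}
\end{table}

Finally, at $r=6M$ the quintic factorizes as $r^5W=216M^3(1+6\gamma M)(\gamma-6\Lambda M)$. For $\gamma=\Lambda=0$ it reduces to $2M(r-6M)$. The implicit function theorem then gives
\begin{equation}
r_{\rm ISCO}=6M\,\big[1-18\gamma M+108\Lambda M^2+\dots\big],
\end{equation}
where the dots stand for terms of second order in $\gamma M$ and $\Lambda M^2$. This accounts for the values $r_{\rm ISCO}/6M=1.00$ reported in~\cite{Rincon}.

\section{Conclusions}\label{sec6}

We have studied the stable circular orbits of static de Sitter black holes in dRGT massive gravity for arbitrary couplings. Each stable annulus is flanked by unstable orbits, and each of these gives a curve in the complex plane with its own endpoint. Counting the endpoints bounds the number of annuli. The bound is attained in four, five and six dimensions, where the maximum is one, two and two, respectively, with or without charge.

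In four dimensions the ISCO and the OSCO are therefore unique. They move monotonically with $\Lambda$, $\gamma$ and $\eta$, and they exist precisely below the threshold (\ref{surface}), which for the neutral solution is the curve (\ref{curve}). In the neutral case with $\eta=0$, the OSCO obeys the mass-independent bound (\ref{universal}) and the two-sided estimate (\ref{enclosure}).

For $D\ge7$ our lower and upper bounds differ, and we have not determined the exact maximum. The smallest open case is whether a seven-dimensional black hole can have four stable annuli.

\end{document}
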